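\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result}{Main result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SI}{\mathsf{S}}
\newcommand{\LM}{\mathsf{L}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
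\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ran}{ran}

\title{\bf Functional single-index models with arbitrary links:\\
Reduction to the linear model and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Gaussian functional predictors, Balasubramanian, M\"uller and Sriperumbudur showed that penalized least squares recovers the direction of the index in a single-index model, provided that the link has a nonzero average derivative. We remove this condition and determine what an unknown link costs. Whenever the response depends on the predictor at all, a randomized transformation that uses neither the link nor the covariance turns the data into a sample from a Gaussian functional linear model, up to a vanishing error in total variation. The slope of that model is proportional to the index, and its noise variance is arbitrarily close to the inverse Fisher information of the link. For regular links there is a reverse transformation, so this constant is exact. We deduce the minimax $L^2$ rate for every link of finite positive information, every injective covariance operator and every order of smoothness, with no commutativity assumption. We also improve both noncommutative rates known for the least-squares estimator itself, and show that the new exponents are the best possible.
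\end{abstract}

\section{Introduction}

In scalar-on-function regression, a real response $Y$ is explained by a random curve $X\in L^2(S)$, where $S=[0,1]$. The best understood model is the linear one,
\begin{equation}\label{eq:lin}
Y=\ip{X}{\beta}+\tau\epsilon,\qquad \epsilon\sim N(0,1),
\end{equation}
with $\epsilon$ independent of $X$. The single-index model keeps the projection $\ip X\beta$ but lets the response depend on it in an unknown way:
\begin{equation}\label{eq:sim}
Y=g\big(\ip{X}{\beta},\epsilon\big).
\end{equation}
Here $g$ is any measurable function, so \eqref{eq:sim} includes additive noise, binary responses, and responses whose variance alone depends on $X$. The problem is to estimate the direction of $\beta$ from $n$ independent copies of $(X,Y)$.

Throughout, $X$ is a centered Gaussian element with an injective covariance operator $C$. We scale $\beta$ so that $Z=\ip X\beta$ is standard normal, and call the joint law $P$ of $(Y,Z)$ the \emph{link}. We write $T$ for the integral operator of a reproducing kernel $k$ with $\int_Sk(s,s)\,ds<\infty$, so that $T$ is positive and of trace class, and we set $\Lambda=T^{1/2}CT^{1/2}$.

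\citet{BMS} observed that, by Stein's identity, least squares penalized by the norm of the reproducing kernel Hilbert space (RKHS) estimates $\vartheta\beta$. The factor $\vartheta=\E[YZ]$ is the average derivative of the regression function. They derived rates of convergence, which \citet{GSS} sharpened to the minimax rate when $T$ and $C$ commute. Two gaps remain. First, the method fails when $\vartheta=0$, as for every even link, and otherwise it treats the nonlinear part of the signal as noise. Second, the $L^2$ rates obtained for noncommuting $T$ and $C$ have no matching lower bounds. This paper closes both gaps.

\subsection{Main contributions}

\textit{Methodology:} We use the converse of Stein's identity. The quantity $\E[Z\psi(Y,Z)-\partial_z\psi(Y,Z)]$ vanishes for all test functions $\psi$ only if $Y$ and $Z$ are independent. A small part of the sample is used to find a function $\psi$ and a rough direction for which this quantity is large. They define a new response, whose linear regression on $X$ points along $\beta$. A little added noise and a random rotation then give the whole sample, asymptotically, the law of a sample from \eqref{eq:lin}. Any method for the linear model can be applied afterwards.

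\medskip\noindent
\textit{Theory:} The link enters our results through one number, its Fisher information $\I\in[0,\infty]$, which is defined for every link in \eqref{eq:info}. It is positive unless $Y$ is independent of $X$. For $Y=g(Z)+\sigma\epsilon$ with smooth $g$ it equals $\E[g'(Z)^2]/\sigma^2$.

\begin{result}[Informal]
For estimating the direction of $\beta$, model \eqref{eq:sim} with an unknown link is asymptotically no harder than model \eqref{eq:lin} with any noise variance $\tau^2>1/\I$. If the link is regular, then even with the link known it is no easier than \eqref{eq:lin} with any $\tau^2<1/\I$.
\end{result}

The two halves are Theorems~\ref{thm:master} and~\ref{thm:converse}. Theorem~\ref{thm:minimax} gives the minimax rate for arbitrary $T$ and $C$ under the condition $\beta\in\ran(T^\alpha)$, for every $\alpha>0$. Theorem~\ref{thm:ridge} sharpens the master theorem of \citet{BMS} for their own estimator, and Theorem~\ref{thm:rates} converts it into rates. Suppose that the eigenvalues of $T$, $C$ and $\Lambda$ decay like $i^{-t}$, $i^{-c}$ and $i^{-b}$. The $L^2$ error is then $O_p(n^{-a})$ with the following exponents $a$.

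\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{l|c|c}
Assumption & Earlier ($\vartheta\ne0$) & Here (any $\I>0$)\\\hline
$\beta\in\ran(T^\alpha)$, $T$ and $C$ commute & $\dfrac{\alpha t}{1+c+2\alpha t}$ & $\dfrac{\alpha t}{1+c+2\alpha t}$\\
$\beta\in\ran(T^{1/2}\Lambda^\nu)$ & $\dfrac{b\nu}{1+b+2b\nu}$ & $\dfrac{b\nu}{b+2b\nu}$\\
the same, with aligned eigenfunctions & $\dfrac{b\nu+(t-1)/2}{t+b+2b\nu}$ & $\dfrac{b\nu+(t-1)/2}{b+2b\nu}$
\end{tabular}
\end{center}

\noindent
The first of the earlier exponents is due to \citet{GSS}. The second is Theorem~3.3 of \citet{BMS}, extended to $\nu>1$ by \citet{GSS}. The third is Theorem~3.4 of \citet{BMS}, which requires $\nu\le\frac12-\frac t{2b}$. Our exponents hold for all $\alpha,\nu>0$, and none of them can be increased under the stated assumptions.

\subsection{Related works}

The RKHS theory of \eqref{eq:lin} goes back to \citet{YC} and \citet{CY}; see \citet{YY} for discretely observed curves. The noncommutative lower bounds of \citet{GSS} concern the RKHS norm and prediction, so they do not conflict with the table. For linear models, \citet{PWX} characterized the minimax risk over an arbitrary ellipsoid by a variational formula. The linear part of our Theorem~\ref{thm:minimax}(a) follows their argument, and our lower bound adapts the hyperrectangle method of \citet{DLM}. For functional index models, \citet{CHM} estimate the link nonparametrically. \citet{CTHLL} prove that sliced inverse regression is rate optimal under eigenvalue gaps and a coverage condition, which excludes even links.

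In finite dimensions, the robustness of least squares to the link is due to \citet{Br} and \citet{LD}. \citet{TAH} showed that the Lasso has the same asymptotic error as in a linear model with noise variance $\E(Y-\vartheta Z)^2$. Links with $\vartheta=0$ are treated by \citet{DH} and \citet{DPLB}, among others.

Several ingredients of our construction are classical. The variational definition of Fisher information is that of \citet{Hu}, and maximizing its empirical version is score matching \citep{Hy}. Learning a score from a vanishing fraction of the data follows \citet{Bi}. The subtracted term in \eqref{eq:v} is analogous to the Onsager correction in message passing \citep{Ra}. In Le Cam's theory, \citet{Me} related \eqref{eq:lin} to a white noise model, and \citet{GN} did the same for nonparametric generalized linear models with a known link. From the latter we borrow localization by a preliminary estimator. \citet{LBP} give reductions between other pairs of models, including phase retrieval. We know of no earlier reduction of \eqref{eq:sim} with an unknown link to \eqref{eq:lin}.

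\subsection{Organization}

Section~\ref{sec:method} describes the transformation and the estimators, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:info} interprets $\I$ and shows the limits of the theory through examples. Section~\ref{sec:risk} treats general loss functions. The proofs are in Section~\ref{sec:proofs}, supported by four lemmas in Appendix~\ref{sec:aux}.

\subsection{Notations}

The inner product and norm of $L^2(S)$ are $\ip\cdot\cdot$ and $\|\cdot\|$. We put $\ip fh_C=\ip f{Ch}$ and $\|f\|_C=\|C^{1/2}f\|$. For operators, $\|\cdot\|$ and $\|\cdot\|_\HS$ are the operator and Hilbert--Schmidt norms, and $A_\lambda=A+\lambda I$. Bold letters are vectors indexed by the sample, with Euclidean norm $|\cdot|$. For a function of $(y,z)$, a prime denotes $\partial_z$. Let
\[
\B_M=\{\beta:\|\beta\|_C=1,\ \|\beta\|\le M\},\qquad
\err(\hat\beta,\beta)=\inf_{x\in\R}\|x\hat\beta-\beta\|.
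\]
Thus $\err$ is $\|\beta\|$ times the sine of the angle between $\hat\beta$ and $\beta$. The law of $n$ observations is $\SI_n(P,\beta)$ under \eqref{eq:sim} and $\LM_n(\beta,\tau)$ under \eqref{eq:lin}; in the latter the slope need not be normalized. Total variation distance is $\TV$. The Hellinger distance is the $L^2$ distance between root densities. If it equals $h$ for one observation, then $\TV\le\sqrt n\,h$ for $n$ observations.

\section{Methodology}\label{sec:method}

The \emph{information} of a link $P$ is
\begin{equation}\label{eq:info}
\I=\I(P)=\sup_{\psi\in C_c^\infty(\R^2)}\Big\{2\,\E\big[Z\psi(Y,Z)-\psi'(Y,Z)\big]-\E\big[\psi(Y,Z)^2\big]\Big\}.
\end{equation}
If $\I<\infty$, then rescaling $\psi$ shows that
\begin{equation}\label{eq:cs}
\big|\E[Z\psi-\psi']\big|\le\sqrt{\I\,\E\psi^2}\qquad\text{for all }\psi\in C_c^\infty(\R^2).
\end{equation}

To see how a test function helps, let $U=\ip X\gamma$ be any projection of $X$. Gaussian integration by parts in the directions $C$-orthogonal to $\beta$ shows that $\E[\{\psi(Y,U)-dU\}X]$ is a multiple of $C\beta$ when $d=\E\psi'(Y,U)$. The number $d$ is a plain expectation and is easy to estimate. If $U$ is close to $Z$, the multiple is close to the expectation on the left of \eqref{eq:cs}.

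Fix a dense sequence $(\gamma_l)$ of nonzero elements of $L^2(S)$. Fix also a sequence $(\psi_j)$ in $C_c^\infty(\R^2)$ that is dense for the norm $\|(1+|z|)\psi\|_\infty+\|\psi'\|_\infty$. Let $L_j$ be the largest value of $1+\|F\|_\infty+\|zF'\|_\infty$ over $F\in\{z\psi_j,\psi_j',\psi_j^2\}$. Split the data into a pilot sample of size $n_0=\lceil\sqrt n\rceil$ and a main sample of size $m=n-n_0$. Choose $k_n\to\infty$ with $k_n\sum_{j\le k_n}L_j=o(\sqrt{n_0})$. None of these choices involves $P$, $C$ or $\beta$. Given a tolerance $\eta>0$, proceed as follows.

\medskip\noindent
\emph{Step 1 (pilot).} Let $\hat\gamma_l$ be the positive multiple of $\gamma_l$ for which $\ip X{\hat\gamma_l}^2$ has pilot mean one. For $j,l\le k_n$, let $\hat\mm_1,\hat\mm_2,\hat\mm_3$ be the pilot means of $z\psi_j$, $\psi_j'$, $\psi_j^2$ evaluated at $(Y,\ip X{\hat\gamma_l})$, and set
\[
\hat J_{jl}=2(\hat\mm_1-\hat\mm_2)-\hat\mm_3,\qquad \hat\I=\max_{j,l\le k_n}\hat J_{jl}.
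\]
If $\hat\I\le0$, return the main sample unchanged. Otherwise let $\hat l$ be the second index of a maximizing pair, and let $\hat\jmath$ be the \emph{smallest} $j$ with $\hat J_{j\hat l}\ge(1/\hat\I+\eta/2)^{-1}$. Put $\psi=\psi_{\hat\jmath}$ and $\hat\gamma=\hat\gamma_{\hat l}$. With the moments of the pair $(\hat\jmath,\hat l)$, define
\[
\hat a=\hat\mm_1-\hat\mm_2,\qquad \omega^2=1/\hat\I+\eta-(\hat\mm_3-\hat\mm_1^2)/\hat a^2 .
\]
Since $\hat J_{\hat\jmath\hat l}=2\hat a-\hat\mm_3$, we have $\hat a\ge\hat J_{\hat\jmath\hat l}/2>0$ and $\hat\mm_3/\hat a^2\le1/\hat J_{\hat\jmath\hat l}$. Hence $\omega^2\ge\eta/2$.

\medskip\noindent
\emph{Step 2 (new response).} Index the main sample by $i\le m$, let $U_i=\ip{X_i}{\hat\gamma}$, and put
\begin{equation}\label{eq:v}
v_i=\frac{\psi(Y_i,U_i)-\hat d\,U_i}{\hat a},\qquad \hat d=\frac1m\sum_{i=1}^m\psi'(Y_i,U_i).
\end{equation}

\noindent
\emph{Step 3 (randomization).} Independently draw $H_1,H_2\sim N(0,1)$, $\bm G\sim N(0,I_m)$ and a Haar distributed orthogonal $m\times m$ matrix $O$. With $\delta=m^{-1/4}$, set
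\begin{equation}\label{eq:y}
\bm y=e^{\delta H_1}\bm v+\omega e^{\delta H_2}\bm G,\qquad
\bm Y^\circ=O\bm y,\qquad X_i^\circ=\sum_{j=1}^mO_{ij}X_j .
\end{equation}
We call $(X_i^\circ,Y_i^\circ)_{i\le m}$ the \emph{linearized sample}, and write $\mathsf K_n$ for the Markov kernel that produces it.

\medskip
We use two estimators, each of which can be computed from either sample. For a sample of size $n$, let $\XX f=(\ip{X_i}f)_{i\le n}$, $\hat C=\XX^*\XX/n$, $\hat R=\XX^*\bm Y/n$ and $\hat\Lambda=T^{1/2}\hat CT^{1/2}$. The first estimator is penalized least squares iterated $q$ times:
\begin{equation}\label{eq:ridge}
\hat\beta_{\lambda,0}=0,\qquad
\hat\beta_{\lambda,q}=\hat\beta_{\lambda,q-1}+T^{1/2}\hat\Lambda_\lambda^{-1}T^{1/2}\big(\hat R-\hat C\hat\beta_{\lambda,q-1}\big).
\end{equation}
For $q=1$ it is the estimator of \citet{YC} and \citet{BMS}. The second is the minimax linear estimator attached to a bounded operator $Q$:
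\begin{equation}\label{eq:minlin}
\hat\beta_Q=\hat A\bm Y,\qquad
\hat A=\mathop{\rm arg\,min}_{A:\R^n\to L^2(S)}\big\{\|Q-A\XX Q\|^2+\|A\|_\HS^2\big\}.
\end{equation}
The criterion is strongly convex, so $\hat A$ is unique and depends continuously on $\XX$.

\section{Main results}\label{sec:main}

Our first theorem (proved in Section~\ref{pf:master}) identifies the law of the linearized sample. It requires no smoothness of the link and no moments of $Y$.

\begin{theorem}[Master theorem]\label{thm:master}
Let $P$ be any link under which $Y$ and $Z$ are not independent, and let $M,\eta>0$. There are probability measures $\pi_{n,\beta}$ on $\R\times(0,\infty)$ such that
\[
\sup_{\beta\in\B_M}\TV\Big(\mathsf K_n\SI_n(P,\beta),\ \int\LM_m(\kappa\beta,\tau)\,\pi_{n,\beta}(d\kappa,d\tau)\Big)\longrightarrow0 .
\]
Under $\pi_{n,\beta}$ we have $|\kappa|\to1$ and $\tau^2\to1/\I+\eta$ in probability, uniformly over $\B_M$. Here $1/\infty=0$.
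\end{theorem}

\begin{remark}
(i) The factor $\kappa$ does not affect the direction. Its sign cannot be fixed, because $\beta$ and $-\beta$ are indistinguishable for even links.

(ii) Consider any bound in probability for estimating the direction in \eqref{eq:lin} that is locally uniform in the scale of the slope and in the noise level. The theorem transfers it to \eqref{eq:sim}, whatever the estimator or the norm.

(iii) The theorem is asymptotic for fixed $P$ and $C$, and we give no rate for the convergence. No rate can hold uniformly over links; see Section~\ref{sec:info}. Step~1 is designed for generality, not for small samples.
\end{remark}

Call $P$ \emph{regular} if two conditions hold. First, given $Z=z$, $Y$ has a positive density $p(y|z)$ with respect to a fixed $\sigma$-finite measure, and $p$ is twice continuously differentiable in $z$. Second, the score $\ell=\partial_z\log p$ satisfies $\E[\ell^4+(\ell')^2]<\infty$. For such links, the next result (proved in Section~\ref{pf:converse}) reverses the reduction at the same threshold $1/\I$.

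\begin{theorem}[Converse]\label{thm:converse}
Let $P$ be regular and let $m/n\to1$. Let $\mathcal K\subset(0,\infty)^2$ be a compact set on which $\kappa^2/\tau^2>\I(P)$. There are Markov kernels $\mathsf M_n$, depending only on $P$, $C$ and $\mathcal K$, such that for every $M$,
\[
\sup_{\beta\in\B_M}\ \sup_{(\kappa,\tau)\in\mathcal K}\TV\big(\mathsf M_n\LM_m(\kappa\beta,\tau),\ \SI_n(P,\beta)\big)\longrightarrow0 .
\]
\end{theorem}

We turn to rates. Let $Q$ be a bounded operator of infinite rank; the main example is $Q=T^\alpha$ with $\alpha>0$. For $R>1/\|C^{1/2}Q\|$, put $\B(Q,R)=\{Qh:\|h\|\le R,\ \|Qh\|_C=1\}$. (Below this threshold the set is empty.) Define
\begin{equation}\label{eq:eps}
\varepsilon_n^2=\varepsilon_n^2(Q)=\sup\Big\{\tr(Q\Pi Q^*):\ \tr\Pi\le1,\ \ \|C^{1/2}Q\Pi Q^*C^{1/2}\|\le\frac1n\Big\},
\end{equation}
where $\Pi$ ranges over positive operators of finite rank. The following theorem is proved in Section~\ref{pf:minimax}.

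\begin{theorem}[Arbitrary operators]\label{thm:minimax}
(a) Let $\hat\beta_Q$ be computed from the linearized sample. For every link with $\I>0$ and every $x>0$,
\[
\limsup_{n\to\infty}\sup_{\beta\in\B(Q,R)}\PP\big(\err(\hat\beta_Q,\beta)>x\varepsilon_n\big)\le\frac{2\max(R^2,\,1/\I+\eta)}{x^2}.
\]
(b) For every link with $\I<\infty$ there is a constant $c_0>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat\beta}\sup_{\beta\in\B(Q,R)}\PP\big(\err(\hat\beta,\beta)\ge c_0\varepsilon_n\big)\ge\frac18 .
\]
The infimum includes estimators that know $P$ and $C$.
\end{theorem}

\begin{remark}
(i) The estimator in (a) uses only $Q$ and $\eta$. The lower bound holds for each individual link and needs no regularity. For $Q=T^\alpha$ with $\alpha<1/2$, the theorem covers indices outside the RKHS without commutativity.

(ii) Suppose that $T$ and $C$ share their eigenfunctions, with eigenvalues $\mu_i\asymp i^{-t}$ and $\xi_i\asymp i^{-c}$. Diagonal $\Pi$ then suffice in \eqref{eq:eps}, and
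$\varepsilon_n^2(T^\alpha)\asymp\min_j(j^{1+c}/n+j^{-2\alpha t})\asymp n^{-2\alpha t/(1+c+2\alpha t)}$. This is the first line of the table.

(iii) The condition $\I<\infty$ in (b) is needed. If $\I=\infty$, apply (a) to $(Q/\sigma,R\sigma)$ with $\eta=R^2\sigma^2$. The error then exceeds $x\varepsilon_{n/\sigma^2}(Q)$ with limiting probability at most $2R^2/x^2$, for every $\sigma>0$. So (b) fails whenever $\varepsilon_n$ is of the order of a negative power of $n$.
\end{remark}

The remaining results concern the estimator \eqref{eq:ridge}. The first (proved in Section~\ref{pf:ridge}) is nonasymptotic and applies to the raw data. Define
\[
\Upsilon=T^{1/2}\Lambda_\lambda^{-1}T^{1/2},\qquad B=I-\Upsilon C,\qquad N(\lambda)=\tr(\Lambda\Lambda_\lambda^{-1}),\qquad
\hat\vartheta=\frac{\sum_iY_iZ_i}{\sum_iZ_i^2}.
\]

\begin{theorem}[Penalized least squares]\label{thm:ridge}
Suppose that $\E Y^2<\infty$, and let $q\ge1$ and $\delta_0\in(0,1)$. There is a constant $K=K(q,\delta_0)$ such that, if $n\ge K(1+N(\lambda))$, then with probability at least $1-\delta_0$,
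\[
\|\hat\beta_{\lambda,q}-\hat\vartheta\beta\|\le|\hat\vartheta|\,\|B^q\beta\|+K\sqrt{\frac{V(\lambda)\,\E Y^2}{n}},
\]
where
\[
V(\lambda)=\min\big\{\tr\Upsilon,\ \|\Upsilon\|N(\lambda)\big\}+\|B\beta\|_C^2\,\|\Upsilon\|N(\lambda)\le2\|\Upsilon\|N(\lambda).
\]
\end{theorem}

\begin{remark}
We have $\hat\vartheta\to\vartheta$ in probability and $\|\Upsilon\|\le\|T\Lambda_\lambda^{-2}T\|^{1/2}$. For $q=1$, even the cruder bound on $V(\lambda)$ therefore gives just the first two of the three terms in Theorem~3.1 of \citet{BMS}. Their range condition, their fourth moment condition and their condition $\tr C^{1/2}<\infty$ are not needed. The faster rates below come from the term $\tr\Upsilon$.
\end{remark}

Let $(\zeta_i,\phi_i)$ be the eigenpairs of $\Lambda$ with $\zeta_i>0$, and let $\mu_i$ be the eigenvalues of $T$. We measure the interaction of the two operators by an exponent $p\in[0,1)$ such that
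\begin{equation}\label{eq:p}
\sum_{i:\,\zeta_i\le x}\ip{\phi_i}{T\phi_i}\lesssim x^p\qquad(x>0).
\end{equation}
This always holds with $p=0$. The assumptions on $T$ and $C$ in Theorem~3.4 of \citet{BMS} are
\begin{equation}\label{eq:align}
\zeta_i\asymp i^{-b},\qquad\mu_i\asymp i^{-t},\qquad\ip{\phi_i}{T\phi_l}^2\lesssim\mu_i\mu_l,
\end{equation}
with $t>1$. The next result is proved in Section~\ref{pf:rates}.

\begin{theorem}[Sharp noncommutative rates]\label{thm:rates}
Let $\nu\ge0$, $Q=T^{1/2}\Lambda^\nu$ and $\lambda=n^{-1/(1+2\nu)}$.

(a) Assume \eqref{eq:p}. Take an integer $q\ge1$ with $q>\nu+p/2$; if $p=0$, then $q\ge\nu$ suffices. Uniformly over $\B(Q,R)$,
\[
\err(\hat\beta_{\lambda,q},\beta)=O_p\Big(n^{-\frac{\nu+p/2}{1+2\nu}}\Big).
\]
This holds on the raw data if $\E Y^2<\infty$ and $\vartheta\ne0$, and on the linearized sample if $\I>0$.

(b) Condition \eqref{eq:align} implies that $b>t+1$ and that \eqref{eq:p} holds with $p=(t-1)/b$.

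(c) For all $t>1$ and $b>t+1$ there are $T$ and $C$ that satisfy \eqref{eq:align} and
\[
\varepsilon_n(Q)\gtrsim n^{-\frac{b\nu+(t-1)/2}{b+2b\nu}} .
\]
\end{theorem}

\begin{remark}
(i) In the ranges of $\nu$ considered by \citet{BMS} one may take $q=1$, so the gain is obtained for the same estimator.

(ii) By (c) and Theorem~\ref{thm:minimax}(b), the third line of the table is sharp. For the second line, note that $\sum_i\sqrt{\zeta_i}\le\sqrt{\tr T\,\tr C}$ forces $b>2$. Letting $t\downarrow1$ in (c) shows that the exponent $\nu/(1+2\nu)$ cannot be increased for any such $b$.
\end{remark}

\section{Interpreting the information of a link}\label{sec:info}

The following facts (proved in Section~\ref{pf:info}) connect \eqref{eq:info} with familiar quantities.

\begin{proposition}\label{prop:info}
(i) $\I=0$ if and only if $Y$ and $Z$ are independent.

(ii) If $p(y|z)$ is positive and continuously differentiable in $z$, and $\E\ell^2<\infty$, then $\I=\E\ell^2$.

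(iii) If $\E Y^2<\infty$ and $\I<\infty$, then $\vartheta^2\le\I\,\E(Y-\vartheta Z)^2$.
\end{proposition}

Part (iii) says that $\I$ is at least the signal-to-noise ratio $\vartheta^2/\E(Y-\vartheta Z)^2$ available to least squares.

\begin{example}[Additive noise]
Let $Y=g(Z)+\sigma\epsilon$ with $g\in C^2$ and $\E[g'(Z)^4+g''(Z)^2]<\infty$. The link is regular and $\I=\E[g'(Z)^2]/\sigma^2$. For phase retrieval, $g(z)=z^2$, we have $\vartheta=0$, yet the problem behaves like linear regression with noise variance $\sigma^2/4$. For $g(z)=3z+10\sin z$ and $\sigma=1$, we have $\I\approx102$, while the ratio for least squares is about $11$.
\end{example}

\begin{example}[No uniformity over links]
For $Y=j^{-1}\sin(jZ)+\epsilon$ we have $\I\ge1/2$ for every $j$. With $n$ fixed and $j\to\infty$, the law of the sample converges in total variation to one that does not depend on $\beta$. Thus the sample size at which Theorem~\ref{thm:master} takes effect must depend on the link.
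\end{example}

\begin{example}[Non-Gaussian predictors]
Let $X=\sum_jj^{-2}\sigma_je_j$, with independent random signs $\sigma_j$ and an orthonormal basis $(e_j)$. Let $g$ be smooth and increasing, with $g(z)=z+\operatorname{sign}z$ for $|z|\ge1/2$. Then $g(\ip X{e_1+e_2})=\ip X{2e_1+e_2}$, so the direction is not identifiable. Gaussianity therefore cannot be replaced by moment or sub-Gaussian conditions. We do not treat other smooth designs.
\end{example}

\section{Consequences for minimax risks under general losses}\label{sec:risk}

Theorems~\ref{thm:master} and~\ref{thm:converse} compare risks themselves, and not only their orders. Let $\B\subset\B_M$ satisfy $\B=-\B$. Let $\mathcal L_n(\cdot,\beta)$ be any losses with values in $[0,1]$ that are unchanged when $\beta$ is replaced by $-\beta$. Examples are $\min\{1,\err^2/(x\varepsilon_n)^2\}$ and its analogue for the prediction norm $\|\cdot\|_C$. Write $\mathcal R_n(P)$ for the minimax risk over $\B$ when $P$ and $C$ are known, and $\mathcal R_n^{\rm lin}(\tau^2)$ for its value in model \eqref{eq:lin}.

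\begin{corollary}[Links are ordered by their information]\label{cor:risk}
Let $P'$ be regular and let $\rho>\I(P')$. There is one sequence of estimators, which may use $C$, whose maximal risk over $\B$ is at most $\mathcal R_n(P')+o(1)$ under every link $P$ with $\I(P)\ge\rho$. In particular, if $P$ is regular and $0<\tau_1^2<1/\I(P)<\tau_2^2$, then
\[
\mathcal R_n^{\rm lin}(\tau_1^2)-o(1)\le\mathcal R_n(P)\le\mathcal R_n^{\rm lin}(\tau_2^2)+o(1),
\]
and the upper bound is attained knowing only a lower bound on $\I(P)$.
\end{corollary}

The proof is in Section~\ref{pf:risk}.

\section{Proofs}\label{sec:proofs}

We repeatedly use the following decomposition. If $\beta$ and $w$ are orthonormal for $\ip\cdot\cdot_C$ and $W=\ip Xw$, then
\begin{equation}\label{eq:dec}
X=Z\,C\beta+W\,Cw+X',
\end{equation}
where $X'$ is centered Gaussian, $W\sim N(0,1)$, and $(Y,Z)$, $W$, $X'$ are independent.

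\subsection{Proof of Theorem~\ref{thm:master}}\label{pf:master}

By Proposition~\ref{prop:info}(i), $\I>0$. It is enough to treat an arbitrary sequence $\beta=\beta_n\in\B_M$, and we may pass to subsequences. Since $C^{1/2}$ is compact, we may assume that $\|\beta_n-\beta_\infty\|_C\to0$ for some $\beta_\infty\in\B_M$.

\subsubsection*{The pilot step}

For $r\in[-1,1]$, let $\bar r=\sqrt{1-r^2}$ and $U=rZ+\bar rW$, with $W\sim N(0,1)$ independent of $(Y,Z)$. For a test function $\psi$, let $\mm_1(r),\mm_2(r),\mm_3(r)$ be the means of $z\psi,\psi',\psi^2$ at $(Y,U)$. Put $J_\psi(r)=2(\mm_1-\mm_2)-\mm_3$. These functions are continuous in $r$. By density and the substitution $\psi(y,z)\mapsto-\psi(y,-z)$,
\begin{equation}\label{eq:Jsup}
\sup_jJ_{\psi_j}(1)=\sup_jJ_{\psi_j}(-1)=\I .
\end{equation}
Stein's identity in $W$ gives $\E[W\psi(Y,U)]=\bar r\,\E\psi'(Y,U)$. Hence
\[
\mm_1-\mm_2=r\,\E[Z\psi(Y,U)-r\psi'(Y,U)]=r\,\E[(Z-rW/\bar r)\psi(Y,U)],
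\]
where the last form requires $|r|<1$. If $\I<\infty$ and $r\neq0$, apply \eqref{eq:cs} conditionally on $W$ to $(y,z)\mapsto\psi(y,rz+\bar rW)$. This bounds the middle expression in absolute value by $|r|\sqrt{\I\mm_3}$. The Cauchy--Schwarz inequality bounds the last expression by $|r|\sqrt{\mm_3}/\bar r$. Therefore
\begin{equation}\label{eq:Jbound}
J_\psi(r)\le r^2\I\quad\text{if }\I<\infty,\qquad\qquad J_\psi(r)\le\frac{r^2}{1-r^2}\quad\text{if }|r|<1 .
\end{equation}

Let $r_l=\ip{\gamma_l}\beta_C/\|\gamma_l\|_C$. The variable $n_0/\|\hat\gamma_l\|_C^2$ is $\chi^2_{n_0}$, so $\E\big|\log\|\hat\gamma_l\|_C\big|\lesssim n_0^{-1/2}$. Also $|F(y,xz)-F(y,z)|\le\|zF'\|_\infty|\log x|$ for $x>0$. For the pair $(j,l)$ it follows that $\E|\hat\mm_i-\mm_i(r_l)|\lesssim L_jn_0^{-1/2}$ for $i=1,2,3$. Summing over $j,l\le k_n$ gives
\begin{equation}\label{eq:ulln}
\max_{j,l\le k_n}\max_{i\le3}|\hat\mm_i-\mm_i(r_l)|+\max_{l\le k_n}\big|\log\|\hat\gamma_l\|_C\big|=o_p(1).
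\end{equation}

A fixed $\gamma_l$ close to $\beta_\infty$ has $r_l$ close to $1$ for all large $n$. So \eqref{eq:Jsup}--\eqref{eq:ulln} imply that $\hat\I\to\I$ in probability, in $(0,\infty]$. Then \eqref{eq:Jbound} forces $|r_{\hat l}|\to1$ in probability: use the first bound if $\I<\infty$ and the second if $\I=\infty$. Finally, by \eqref{eq:Jsup} there are fixed indices $j_\pm$ with $J_{\psi_{j_\pm}}(\pm1)>(1/\I+\eta/2)^{-1}$. Hence $\hat\jmath\le\max(j_+,j_-)$ with probability tending to one.

\subsubsection*{Conditioning on the pilot sample}

From now on, expectations are conditional on the pilot sample. Write $\hat\gamma=r_n\beta+t_nw$ with $w$ as in \eqref{eq:dec}, so that $U=\ip X{\hat\gamma}=r_nZ+t_nW$. Set
\[
d=\E\psi'(Y,U),\qquad V=\frac{\psi(Y,U)-dU}{\hat a},\qquad a_n=\E[VZ],\qquad s_n^2=\E V^2-a_n^2 .
\]
Let $\pi_{n,\beta}$ be the law, over the pilot sample and $(H_1,H_2)$, of the pair defined by
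\begin{equation}\label{eq:kt}
\kappa=e^{\delta H_1}a_n,\qquad\tau^2=e^{2\delta H_1}s_n^2+e^{2\delta H_2}\omega^2 ,
\end{equation}
with $(\kappa,\tau)=(1,1)$ if $\hat\I\le0$.

The convergences established above hold uniformly on pilot events whose probabilities tend to one. By convexity of $\TV$, it suffices to prove the conclusions conditionally, along an arbitrary deterministic sequence of pilot samples from these events. After passing to a subsequence, $\psi$ is fixed, $r_n\to\iota\in\{-1,1\}$, $t_n\to0$ and $\hat\mm_i\to\mm_i:=\mm_i(\iota)$. Moreover $\mm_1-\mm_2>0$, because $2\hat a\ge(1/\hat\I+\eta/2)^{-1}$. Dominated convergence gives
\[
a_n\to\iota,\qquad s_n^2\to s^2:=\frac{\mm_3-\mm_1^2}{(\mm_1-\mm_2)^2},\qquad\omega^2\to\omega_0^2:=\frac1\I+\eta-s^2\ge\frac\eta2 .
\]
This proves the assertion about $(\kappa,\tau)$.

\subsubsection*{Reduction to three coordinates}

Let $\Gamma$ be the Gram matrix of $\bm Z,\bm W\in\R^m$, and let $\bm f_1,\bm f_2$ be their Gram--Schmidt orthonormalization. For $\bm x\in\R^m$, write $x_{(1)},x_{(2)}$ for its coordinates along $\bm f_1,\bm f_2$, and $\bm x_\perp$ for the remainder.

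The elements $X_i'$ from \eqref{eq:dec} are independent of $(\bm Z,\bm W,\bm y,O)$, and their joint law is invariant under $O$. The conditional law of $(O\bm Z,O\bm W,O\bm y)$ given $(\bm Z,\bm W,\bm y)$ depends only on the Gram matrix of these three vectors. So the law of the linearized sample is the image of the law of
\begin{equation}\label{eq:inv}
\big(\Gamma,\ y_{(1)},\ y_{(2)},\ |\bm y_\perp|^2\big)
\end{equation}
under a fixed Markov kernel.

Now replace $\bm v$ in \eqref{eq:y} by $\tilde{\bm v}=a_n\bm Z+s_n\bm\epsilon$, with an independent $\bm\epsilon\sim N(0,I_m)$. The same kernel applies. Given $(H_1,H_2)$, the output has exactly the law $\LM_m(\kappa\beta,\tau)$, with $(\kappa,\tau)$ as in \eqref{eq:kt}. It remains to show that the two laws of \eqref{eq:inv} are within $o(1)$ in total variation.

\subsubsection*{Expansion of the coordinates}

We claim that both $\bm x=\bm v$ and $\bm x=\tilde{\bm v}$ satisfy
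\begin{equation}\label{eq:three}
x_{(1)}=\sqrt m\,a_n+O_p(1),\qquad x_{(2)}=sG^*+o_p(1),\qquad|\bm x_\perp|^2=ms_n^2+O_p(\sqrt m).
\end{equation}
In each case $G^*$ is a standard normal variable that is independent of $\Gamma$ and is constructed independently of $(H_1,H_2,\bm G)$. For $\tilde{\bm v}$ the claim is immediate, with $G^*=\epsilon_{(2)}$.

For $\bm v$, note that $\hat d-d=O_p(m^{-1/2})$, so $|\bm v-\bm V|=O_p(1)$. The fourth moment of $V$ is bounded. Chebyshev's inequality therefore gives the first relation in \eqref{eq:three}, and also $|\bm v|^2=m(a_n^2+s_n^2)+O_p(\sqrt m)$. The third relation will thus follow from the second.

To prove the second, put
\[
v_i^*=\psi(Y_i,r_nZ_i)/\hat a,\qquad\Delta_i=\psi(Y_i,U_i)-\psi(Y_i,r_nZ_i)-d\,t_nW_i ,
\]
so that
\[
\hat a(\bm v-\bm v^*)=\bm\Delta-\hat d\,r_n\bm Z-(\hat d-d)t_n\bm W.
\]
On the right, the second term is orthogonal to $\bm f_2$ and the third has norm $o_p(1)$. For the first, $|\Delta_i|\le2\|\psi'\|_\infty|t_nW_i|$, and Stein's identity in $W_i$ gives
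\[
\E[\Delta_iW_i]=t_n\E\psi'(Y,U)-d\,t_n=0 .
\]
Thus $\bm\Delta^\top\bm W$ and $|\bm\Delta|$ are both $o_p(\sqrt m)$. Since $W_{(1)}=O_p(1)$ and $W_{(2)}/\sqrt m\to1$ in probability,
\[
\Delta_{(2)}=\frac{\bm\Delta^\top\bm W-\Delta_{(1)}W_{(1)}}{W_{(2)}}=o_p(1).
\]
Hence $v_{(2)}=v^*_{(2)}+o_p(1)$.

Write the projection of $\bm v^*$ on $\bm Z^\perp$ as $\varrho\bm e$, where $\varrho\ge0$ and the unit vector $\bm e\perp\bm Z$ are functions of $(\bm Y,\bm Z)$. By the law of large numbers, $\varrho^2/m\to s^2$ in probability. Given $(\bm Y,\bm Z,\Gamma)$, the vector $\bm f_2$ is uniform on the unit sphere of $\bm Z^\perp$. Take an independent $\chi>0$ with $\chi^2\sim\chi^2_{m-1}$. Then $G^*=\chi\,\bm e^\top\bm f_2$ is standard normal and independent of $\Gamma$, and $v^*_{(2)}=(\varrho/\chi)G^*=sG^*+o_p(1)$. This proves \eqref{eq:three}.

\subsubsection*{From the expansion to total variation}

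Let $\bm x$ be either vector, and let $\bm y=e^{\delta H_1}\bm x+\omega e^{\delta H_2}\bm G$. Define
\[
\Theta=\Big(\frac{y_{(1)}/\sqrt m-a_n}{\delta},\ \ y_{(2)}-sG^*,\ \ \frac{|\bm y_\perp|^2/m-s_n^2-\omega^2}{\delta}\Big).
\]
Let $\mathcal F$ be generated by $\bm Z,\bm W,\bm x,G^*,G_{(1)}$ and $\bm G_\perp$. The vector $H=(H_1,H_2,G_{(2)})$ is standard normal in $\R^3$ and independent of $\mathcal F$. We have $\Theta=\Phi_n(H)$, where the $\mathcal F$-measurable map $\Phi_n$ has components
\begin{align*}
\Phi_{n,1}(h)&=\delta^{-1}\big\{m^{-1/2}(e^{\delta h_1}x_{(1)}+\omega e^{\delta h_2}G_{(1)})-a_n\big\},\\
\Phi_{n,2}(h)&=e^{\delta h_1}x_{(2)}+\omega e^{\delta h_2}h_3-sG^*,\\
\Phi_{n,3}(h)&=\delta^{-1}\big\{m^{-1}\big(e^{2\delta h_1}|\bm x_\perp|^2+2\omega e^{\delta(h_1+h_2)}\bm x_\perp^\top\bm G_\perp+\omega^2e^{2\delta h_2}|\bm G_\perp|^2\big)-s_n^2-\omega^2\big\}.
\end{align*}
Here $\bm x_\perp^\top\bm G_\perp=O_p(\sqrt m)$ and $|\bm G_\perp|^2=m+O_p(\sqrt m)$, while $\delta\to0$ and $\delta\sqrt m\to\infty$. By \eqref{eq:three}, $\Phi_n$ converges in probability, locally uniformly and together with its first derivatives, to the invertible linear map
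\[
\Phi(h)=\big(\iota h_1,\ \omega_0h_3,\ 2s^2h_1+2\omega_0^2h_2\big).
\]
Apply Lemma~\ref{lem:smooth} conditionally on $\mathcal F$. It shows that the law of $(\Gamma,G^*,\Theta)$ is within $o(1)$ of the product of the law of $\Gamma$, the standard normal law and the law of $\Phi(H)$. This product is the same for $\bm v$ and for $\tilde{\bm v}$. In both cases \eqref{eq:inv} is the same deterministic function of $(\Gamma,G^*,\Theta)$, and the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:converse}}\label{pf:converse}

All stochastic orders below are uniform over $\B_M\times\mathcal K$. Where a step is undefined, which happens with vanishing probability, the output is arbitrary. Choose $\varrho\in(0,1)$ such that $(1-\varrho)\kappa^2/\tau^2>\I(P)$ on $\mathcal K$.

\subsubsection*{Localization}

Compute $\hat R$ from the first $\lceil\varrho m\rceil$ observations, and let $\tilde\gamma=C_\lambda^{-1}\hat R$. Expanding in the eigenbasis of $C$, whose eigenvalues are $\xi_j$, gives
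\[
\E\|\tilde\gamma-\kappa\beta\|_C^2\le\kappa^2M^2\lambda+\frac{3(\kappa^2+\tau^2)}{\varrho m}\sum_j\frac{\xi_j^2}{(\xi_j+\lambda)^2}
\lesssim\lambda+\frac{1}{n\lambda}\sum_j\min(\xi_j,\lambda).
\]
Since $\tr C<\infty$, we have $u_n^2:=\sum_j\min(\xi_j,n^{-1/2})\to0$. With $\lambda=u_nn^{-1/2}$, the bound is $o(n^{-1/2})$. Put $\hat\kappa=\|\tilde\gamma\|_C$ and $\gamma=\tilde\gamma/\hat\kappa$, and let $\hat\tau^2$ be the mean of $Y_i^2-\hat\kappa^2$ over the same observations. Write $\beta=\gamma\cos t+w\sin t$, where $t\in[0,\pi]$ and $\gamma,w$ are orthonormal for $\ip\cdot\cdot_C$. Then
\begin{equation}\label{eq:loc}
t+|\hat\kappa-\kappa|+|\hat\tau-\tau|=o_p(n^{-1/4}).
\end{equation}

Condition on these observations. The remaining ones follow the regular link $Y=\kappa Z+\tau\epsilon$, whose score is $\kappa(y-\kappa z)/\tau^2$. By Lemma~\ref{lem:local}, at a cost of $O(\sqrt n\,t^2)=o_p(1)$ in total variation, we may assume that they have the form
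\[
X_i=U_iC\gamma+t\ell_iCw+D_i,\qquad\ell_i=\kappa(Y_i-\kappa U_i)/\tau^2 .
\]
Here $(Y_i,U_i)$ follows that link, $U_i=\ip{X_i}\gamma$, and the $D_i\sim N(0,C^\gamma)$ are independent of these pairs, with $C^\gamma=C-C\gamma\otimes C\gamma$.

\subsubsection*{Simulation}

Define $\hat\ell_i$ like $\ell_i$, but with $(\hat\kappa,\hat\tau)$. Then $|\hat{\bm\ell}-\bm\ell|=O_p(n^{1/4})$ and $|\hat{\bm\ell}|^2/n=(1-\varrho)\kappa^2/\tau^2+o_p(1)$. Form the statistic
\[
\bar X=\frac{1}{|\hat{\bm\ell}|^2}\sum_i\hat\ell_i(X_i-U_iC\gamma)=\theta\,t\,Cw+\frac{D_0}{|\hat{\bm\ell}|},\qquad
\theta=\frac{\hat{\bm\ell}^\top\bm\ell}{|\hat{\bm\ell}|^2}=1+O_p(n^{-1/4}),
\]
where $D_0\sim N(0,C^\gamma)$ is independent of the pairs $(Y_i,U_i)$.

Next draw $n$ independent pairs $(Y_i^*,U_i^*)$ from $P$, and let $\ell_i^*$ be their scores under $P$. By Proposition~\ref{prop:info}(ii), $|\bm\ell^*|^2/n\to\I(P)$ in probability. So $|\bm\ell^*|\le|\hat{\bm\ell}|$ with probability tending to one. Draw independent $D_j^*\sim N(0,C^\gamma)$, and output $Y_i^*$ together with
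\[
X_i^*=U_i^*C\gamma+\ell_i^*\bar X+\sum_{j=1}^nA_{ij}D_j^*,\qquad A=\big(I_n-\bm\ell^*\bm\ell^{*\top}/|\hat{\bm\ell}|^2\big)^{1/2}.
\]
Given all the scalar pairs, the $X_i^*$ are independent Gaussian elements with covariance $C^\gamma$ and means $U_i^*C\gamma+\theta t\ell_i^*Cw$. The vector $Cw=C^\gamma w$ has Cameron--Martin norm one. Replacing $\theta$ by $1$ therefore costs at most $|\theta-1|\,t\,|\bm\ell^*|$ in total variation, which is $o_p(1)$ by \eqref{eq:loc}.

With $\theta=1$, the output is a sample of size $n$ from the law \eqref{eq:sur} for the link $P$. By Lemma~\ref{lem:local} again, it is within $O(\sqrt n\,t^2)=o_p(1)$ of $\SI_n(P,\beta)$. Averaging over the first $\lceil\varrho m\rceil$ observations completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{pf:minimax}

\subsubsection*{Upper bound}

First consider data from $\LM_m(\kappa\beta,\tau)$, and let $F^*$ be the minimum in \eqref{eq:minlin}. The bias--variance decomposition gives
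\begin{equation}\label{eq:cond}
\E\big[\|\hat\beta_Q/\kappa-\beta\|^2\,\big|\,\XX\big]\le\max(R^2,\tau^2/\kappa^2)\,F^*.
\end{equation}
Let $\Omega$ range over positive finite rank operators with $\tr\Omega\le1$. Then $F^*=\min_A\sup_\Omega F(A,\Omega)$, where
\[
F(A,\Omega)=\tr\big[(Q-A\XX Q)\Omega(Q-A\XX Q)^*\big]+\|A\|_\HS^2 .
\]
Since $F(0,\Omega)\le\|Q\|^2$, we may restrict $A$ to the weakly compact ball $\|A\|_\HS\le\|Q\|$. The function $F$ is convex and weakly lower semicontinuous in $A$, and affine in $\Omega$. Under these conditions the minimax theorem of \citet{Fan} allows us to exchange $\min$ and $\sup$.

The quantity $\min_AF(A,\Omega)$ is the Bayes risk for estimating $Qh$ from $\XX Qh+N(0,I_m)$ when $h\sim N(0,\Omega)$. With $\Sigma=Q^*CQ$ and $\hat\Sigma=Q^*\hat CQ$, we thus have
\[
F^*=\sup_\Omega\tr\big[Q\Omega^{1/2}(I+m\Omega^{1/2}\hat\Sigma\Omega^{1/2})^{-1}\Omega^{1/2}Q^*\big].
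\]
By Lemma~\ref{lem:cov}, $m\hat\Sigma\succeq(m\Sigma-I)/2$ with probability tending to one. Since $\Omega\preceq I$, on this event
\[
I+m\Omega^{1/2}\hat\Sigma\Omega^{1/2}\succeq\tfrac12\big(I+m\Omega^{1/2}\Sigma\Omega^{1/2}\big).
\]
The operator $\Pi=\Omega^{1/2}(I+m\Omega^{1/2}\Sigma\Omega^{1/2})^{-1}\Omega^{1/2}$ is feasible for $\varepsilon_m$ in \eqref{eq:eps}. Indeed $\Pi\preceq\Omega$, and with $D=C^{1/2}Q\Omega^{1/2}$,
\[
\|C^{1/2}Q\Pi Q^*C^{1/2}\|=\|D(I+mD^*D)^{-1}D^*\|\le1/m .
\]
Hence $F^*\le2\varepsilon_m^2\le2(n/m)\varepsilon_n^2$ on that event. Part (a) now follows from \eqref{eq:cond}, Markov's inequality and Theorem~\ref{thm:master} with $M=R\|Q\|$.

\subsubsection*{Lower bound}

We first check that $n\varepsilon_n^2\to\infty$. For any fixed $j_0$, choose $h_1,\dots,h_{j_0}$ such that the $Qh_j$ are orthonormal. The operator $(n\|C\|)^{-1}\sum_jh_j\otimes h_j$ is feasible for large $n$, and it gives $n\varepsilon_n^2\ge j_0/\|C\|$.

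Fix $\beta_0=Qh_0$ with $\|\beta_0\|_C=1$ and $\|h_0\|<R$, and let $Eh=h-\ip{Qh}{\beta_0}_C\,h_0$. Take a feasible $\Pi$ with $\tr(Q\Pi Q^*)\ge\varepsilon_n^2/2$, and put $D=E\Pi^{1/2}$. The vector $QEh$ is the $C$-orthogonal projection of $Qh$ on the complement of $\beta_0$. Therefore
\[
\|D\|_\HS\le\|E\|,\qquad\|C^{1/2}QD\|\le n^{-1/2},\qquad\|QD-Q\Pi^{1/2}\|_\HS\le\|\beta_0\|n^{-1/2}=o(\varepsilon_n).
\]
Let $e_j$ be the finitely many right singular vectors of $QD$ with nonzero singular value, and let $f_j=QDe_j$. The $f_j$ are mutually orthogonal in $L^2(S)$. For large $n$ they satisfy
\[
\ip{f_j}{\beta_0}_C=0,\qquad\|f_j\|_C\le n^{-1/2},\qquad\sum_j\|f_j\|^2\ge\varepsilon_n^2/4 .
\]

For independent random signs $\sigma_j$ and a small constant $a>0$, set
\[
h_\sigma=h_0+a\sum_j\sigma_jDe_j,\qquad\gamma_\sigma=Qh_\sigma,\qquad\beta_\sigma=\gamma_\sigma/\|\gamma_\sigma\|_C .
\]
Given $\sigma$, draw the data from $\SI_n(P,\beta_\sigma)$. Call $\sigma$ \emph{good} if $\|h_\sigma\|\le R$. Since $\E\|h_\sigma-h_0\|^2\le a^2\|E\|^2$, this has probability at least $7/8$ when $a$ is small. Since $\|\gamma_\sigma\|_C\ge1$, a good $\sigma$ has $\beta_\sigma\in\B(Q,R)$.

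If $\sigma$ and $\sigma'$ differ in one coordinate, then $\|\beta_\sigma-\beta_{\sigma'}\|_C\le2a/\sqrt n$, because projection on the unit ball is a contraction. Their $C$-angle is thus at most $\pi a/\sqrt n$. By Lemma~\ref{lem:hell}, the two laws of the sample are within $2\pi a\sqrt\I$ in total variation, which is at most $1/4$ when $a$ is small. So any guess $\hat\sigma_j$ of $\sigma_j$ is wrong with probability at least $3/8$. The weighted fraction of errors
\[
\sum_j\|f_j\|^21\{\hat\sigma_j\ne\sigma_j\}\Big/\sum_j\|f_j\|^2
\]
lies in $[0,1]$ and has mean at least $3/8$. It is therefore at least $1/8$ with probability at least $1/4$.

Let $\Psi(f)=f/\ip f{\beta_0}_C$, with $\Psi(f)=0$ if the denominator vanishes. Then $\Psi(\beta_\sigma)=\gamma_\sigma$. Given an estimator $\hat\beta$, take $\hat\sigma_j$ to be the sign of $\ip{\Psi(\hat\beta)-\beta_0}{f_j}$. By orthogonality of the $f_j$, with probability at least $1/8$ the vector $\sigma$ is good and
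\[
\|\Psi(\hat\beta)-\Psi(\beta_\sigma)\|^2\ge a^2\sum_j\|f_j\|^21\{\hat\sigma_j\ne\sigma_j\}\ge a^2\varepsilon_n^2/32 .
\]
For good $\sigma$ we have $\|\beta_\sigma\|\le R\|Q\|$ and $\ip{\beta_\sigma}{\beta_0}_C\ge1/(R\|C^{1/2}Q\|)$. So $\Psi$ is Lipschitz on a ball around $\beta_\sigma$, with a radius and a constant that do not depend on $n$ or $\sigma$. Since $\Psi$ is scale invariant and $\varepsilon_n\le\|Q\|$, the last display implies $\err(\hat\beta,\beta_\sigma)\ge c_0\varepsilon_n$ for a constant $c_0>0$. This proves (b).\qed

\subsection{Proof of Theorem~\ref{thm:ridge}}\label{pf:ridge}

Constants in this proof depend only on $q$ and $\delta_0$. Define $\hat\Upsilon$ and $\hat B$ with $\hat C$ in place of $C$. Then $\hat BT^{1/2}=T^{1/2}\lambda\hat\Lambda_\lambda^{-1}$, and $\hat\beta_{\lambda,q}=A\hat R$ with
\[
A=\sum_{j=0}^{q-1}\hat B^j\hat\Upsilon,\qquad\hat B^j\hat\Upsilon=T^{1/2}\lambda^j\hat\Lambda_\lambda^{-j-1}T^{1/2},\qquad A\hat C=I-\hat B^q .
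\]
Write $\bm Y=\hat\vartheta\bm Z+\bm e$, so that $\bm e\perp\bm Z$ and $|\bm e|\le|\bm Y|$. Since $\bm Z=\XX\beta$,
\[
\hat\beta_{\lambda,q}-\hat\vartheta\beta=-\hat\vartheta B^q\beta-\underbrace{\hat\vartheta(\hat B^q-B^q)\beta}_{\texttt{Term 1}}+\underbrace{A\XX^*\bm e/n}_{\texttt{Term 2}} .
\]
Let $\mathcal E$ be the event on which
\[
\hat\Lambda_\lambda\succeq\Lambda_\lambda/2,\qquad\tr(\hat\Lambda\Lambda_\lambda^{-1})\le K_1N(\lambda),\qquad|\bm Y|^2\le K_1n\E Y^2,\qquad|\bm Z|^2\ge n/2 .
\]
By Lemma~\ref{lem:cov} and the inequalities of Markov and Chebyshev, $\PP(\mathcal E)\ge1-\delta_0/2$ when $K$ and $K_1$ are large. On $\mathcal E$ we have $\hat\Upsilon\preceq2\Upsilon$ and $\hat\vartheta^2\lesssim\E Y^2$.

\subsubsection*{Bounding \texttt{Term 1}}

The resolvent identity $\hat\Upsilon-\Upsilon=\hat\Upsilon(C-\hat C)\Upsilon$ gives $\hat B-B=\hat\Upsilon(C-\hat C)B$. Hence
\[
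(\hat B^q-B^q)\beta=\sum_{j=0}^{q-1}\hat B^j\hat\Upsilon(C-\hat C)B^{q-j}\beta .
\]
On $\mathcal E$ we have $\|\hat B^j\hat\Upsilon f\|\le2\|\Upsilon\|^{1/2}\|\Lambda_\lambda^{-1/2}T^{1/2}f\|$ for every $f$. For deterministic $f$, Gaussian fourth moments give
\[
\E\|\Lambda_\lambda^{-1/2}T^{1/2}(C-\hat C)f\|^2\le\frac1n\E\big[\ip Xf^2\|\Lambda_\lambda^{-1/2}T^{1/2}X\|^2\big]\le\frac{3N(\lambda)\|f\|_C^2}{n}.
\]
Also $C^{1/2}B=(I-C^{1/2}\Upsilon C^{1/2})C^{1/2}$ and $0\preceq C^{1/2}\Upsilon C^{1/2}\preceq I$. So $\|B^j\beta\|_C\le\|B\beta\|_C\le1$ for $j\ge1$. Altogether,
\[
\E\big[1_{\mathcal E}\|\texttt{Term 1}\|^2\big]\lesssim\E Y^2\,\|B\beta\|_C^2\|\Upsilon\|N(\lambda)/n .
\]

\subsubsection*{Bounding \texttt{Term 2}}

Let $O$ be Haar distributed on the orthogonal matrices that fix $\bm Z$. The elements $X_i-Z_iC\beta$ are i.i.d.\ centered Gaussian and independent of $(\bm Y,\bm Z)$. So replacing $\XX$ by $O\XX$ preserves the law of the sample. It also leaves $\bm Y$, $\bm Z$ and $\hat C$ unchanged, and hence $\bm e$, $A$ and $\mathcal E$. Given the sample, $O^\top\bm e$ is uniform on the sphere of radius $|\bm e|$ in $\bm Z^\perp$. Therefore
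\[
\E\big[1_{\mathcal E}\|\texttt{Term 2}\|^2\big]=\E\big[1_{\mathcal E}\|A\XX^*O^\top\bm e/n\|^2\big]\le\E\Big[1_{\mathcal E}\frac{|\bm e|^2}{n(n-1)}\tr(A\hat CA^*)\Big].
\]
Finally,
\[
\tr(A\hat CA^*)\le q^2\tr\big(T^{1/2}\hat\Lambda\hat\Lambda_\lambda^{-2}T^{1/2}\big)\le q^2\min\big\{\tr\hat\Upsilon,\ \|\hat\Upsilon\|\tr(\hat\Lambda\hat\Lambda_\lambda^{-1})\big\}.
\]
On $\mathcal E$ this is at most a constant times $\min\{\tr\Upsilon,\|\Upsilon\|N(\lambda)\}$. Markov's inequality applied to the two terms finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:rates}}\label{pf:rates}

(a) Since $C$ is injective, $T$ and $\Lambda$ have the same null space. Let $F(x)$ be the left side of \eqref{eq:p}. For $a>p$,
\[
\tr(T\Lambda_\lambda^{-a})=a\int_0^\infty\frac{F(x)}{(x+\lambda)^{a+1}}\,dx\lesssim\lambda^{p-a},
\]
and the final bound is trivial for $a=p=0$. In particular $\|\Upsilon\|\le\tr\Upsilon\lesssim\lambda^{p-1}$. For $\beta=T^{1/2}\Lambda^\nu h$ we have $B^q\beta=T^{1/2}\lambda^q\Lambda_\lambda^{-q}\Lambda^\nu h$. Bounding the operator norm by the Hilbert--Schmidt norm gives
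\[
\|B^q\beta\|^2\le R^2\lambda^{2q}\tr(T\Lambda_\lambda^{2\nu-2q})\lesssim\lambda^{2\nu+p}.
\]
Moreover $\|B\beta\|_C^2=\|\lambda\Lambda_\lambda^{-1}\Lambda^{1/2+\nu}h\|^2\lesssim\lambda$ and $\lambda N(\lambda)\le\tr\Lambda$. Hence $V(\lambda)\lesssim\lambda^{p-1}$.

As $\lambda\ge1/n$, Lemma~\ref{lem:cov} gives $N(\lambda)=o(n)$. Theorem~\ref{thm:ridge} now yields
\[
\|\hat\beta_{\lambda,q}-\hat\vartheta\beta\|^2=O_p(\lambda^{2\nu+p}+\lambda^{p-1}/n)=O_p\big(n^{-(2\nu+p)/(1+2\nu)}\big).
\]
Since $\hat\vartheta\to\vartheta\ne0$, the claim for the raw data follows. The same argument applies to $\LM_m(\kappa\beta,\tau)$, uniformly for $|\kappa|\in[1/2,2]$ and bounded $\tau$. Theorem~\ref{thm:master} transfers it to the linearized sample.

\medskip
(b) Taking $l=i$ in \eqref{eq:align} gives $\ip{\phi_i}{T\phi_i}\lesssim i^{-t}$. Summing over $i\gtrsim x^{-1/b}$ gives \eqref{eq:p}. The vectors $u_i=\zeta_i^{-1/2}C^{1/2}T^{1/2}\phi_i$ are orthonormal, and
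\[
\zeta_i=\ip{C^{1/2}u_i}{T^{1/2}\phi_i}^2\le\|u_i\|_C^2\ip{\phi_i}{T\phi_i}.
\]
Thus $\sum_ii^{t-b}\lesssim\tr C<\infty$, which means that $b>t+1$.

\medskip
(c) Fix an orthonormal basis $(\phi_i)$. For $j\ge0$, let $w_j=\sum_{2^j\le i<2^{j+1}}i^{-t/2}\phi_i$, so that $\|w_j\|^2\asymp2^{-j(t-1)}$. Set
\[
\Lambda=\sum_ii^{-b}\phi_i\otimes\phi_i,\qquad T=\sum_ii^{-t}\phi_i\otimes\phi_i+\sum_jw_j\otimes w_j .
\]
The operator $T$ is positive and of trace class, so it comes from a kernel with integrable diagonal. Both operators preserve the finite-dimensional dyadic blocks. On each block define $C=T^{-1/2}\Lambda T^{-1/2}$. Then $C$ is injective, $T^{1/2}CT^{1/2}=\Lambda$, and $\tr C\le\sum_ii^{t-b}<\infty$.

The eigenvalues of $\sum_jw_j\otimes w_j$ decay geometrically, so Weyl's inequalities give $\mu_i\asymp i^{-t}$. Since $\ip{\phi_i}{T\phi_i}=2i^{-t}$, the Cauchy--Schwarz inequality gives \eqref{eq:align}.

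Let $j$ be the least integer with $2^{jb(1+2\nu)}\ge n$, and let $u=w_j/\|w_j\|$. Then $\|Qu\|_C^2=\ip u{\Lambda^{1+2\nu}u}\le1/n$, so $u\otimes u$ is feasible in \eqref{eq:eps}. Hence
\[
\varepsilon_n^2\ge\|Qu\|^2\ge\ip{w_j}{\Lambda^\nu u}^2\gtrsim2^{-j(2b\nu+t-1)}\gtrsim n^{-\frac{2b\nu+t-1}{b+2b\nu}},
\]
as claimed.\qed

\subsection{Proof of Proposition~\ref{prop:info}}\label{pf:info}

(i) Independence gives $\I=0$ by Stein's identity. Conversely, if $\I=0$, then $\E[Z\psi-\psi']=0$ for all test functions. By smooth truncation this extends to $\psi=e^{\mathrm i(uy+vz)}$. The characteristic function $\varphi$ of $(Y,Z)$ therefore satisfies $\partial_v\varphi=-v\varphi$. So $\varphi(u,v)=\varphi(u,0)e^{-v^2/2}$, which is independence.

(ii) Integration by parts in $z$ gives $\E[Z\psi-\psi']=\E[\psi\ell]$. Thus $\I=\E\ell^2-\inf_\psi\E(\psi-\ell)^2$, and test functions are dense in $L^2(P)$.

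(iii) By smooth truncation and dominated convergence, \eqref{eq:cs} extends to $\psi=y-\vartheta z$. For this function $\E[Z\psi-\psi']=\vartheta$.\qed

\subsection{Proof of Corollary~\ref{cor:risk}}\label{pf:risk}

Choose $\eta\in(0,1)$ so small that $(1-\eta)^2/(1/\rho+2\eta)>\I(P')$, and let
\[
\mathcal K=\{(\kappa,\tau)\in(0,\infty)^2:|\kappa-1|\le\eta,\ \ \eta/2\le\tau^2\le1/\rho+2\eta\}.
\]
Apply $\mathsf K_n$, and then the kernel $\mathsf M_n$ of Theorem~\ref{thm:converse} for $P'$ and $\mathcal K$. If $\I(P)\ge\rho$, the result is within $o(1)$ of a mixture of $\SI_n(P',\beta)$ and $\SI_n(P',-\beta)$, uniformly over $\B_M$. To this output apply a rule whose maximal risk under $P'$ is at most $\mathcal R_n(P')+1/n$. Since the loss is bounded and ignores the sign of $\beta$, the first claim follows.

The link of \eqref{eq:lin} is regular and has information $1/\tau^2$. Using it once as $P'$ and once as $P$ gives the two inequalities.\qed

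\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:smooth}
Let $H$ be standard normal in $\R^3$. Suppose that $C^1$ maps $\Phi_n:\R^3\to\R^3$ converge, locally uniformly and together with their first derivatives, to an invertible linear map $\Phi$. Then the law of $\Phi_n(H)$ converges to that of $\Phi(H)$ in total variation.
\end{lemma}

\begin{proof}
Fix an open ball $\mathcal O$. For large $n$ we have $\|\Phi^{-1}D\Phi_n-I\|\le1/2$ on $\mathcal O$, so $\Phi_n$ is a diffeomorphism there. Let $f$ be the density of $\Phi(H)$. The measure on $\mathcal O$ with density $(f\circ\Phi_n)|\det D\Phi_n|$ is mapped by $\Phi_n$ to the law of $\Phi(H)$ restricted to $\Phi_n(\mathcal O)$. This density converges uniformly on $\mathcal O$ to the density of $H$. So the limit superior of the distance is at most $\PP(H\notin\mathcal O)$, which can be made arbitrarily small.
\end{proof}

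\begin{lemma}\label{lem:cov}
Let $Q$ be bounded, and put $\Sigma=Q^*CQ$, $\hat\Sigma=Q^*\hat CQ$ and $N=\tr(\Sigma\Sigma_\lambda^{-1})$. The relation $\hat\Sigma_\lambda\succeq\Sigma_\lambda/2$ fails with probability at most a universal constant times $\sqrt{N/n}+N/n$. Moreover, $N/n\to0$ uniformly over $\lambda\ge1/n$.
\end{lemma}

\begin{proof}
\citet{KL} proved that the sample covariance $\hat A$ of $n$ i.i.d.\ centered Gaussian elements of a separable Hilbert space, with covariance $A$, satisfies
\[
\E\|\hat A-A\|\lesssim\sqrt{\|A\|\tr A/n}+\tr A/n
\]
with a universal constant. Apply this to $\Sigma_\lambda^{-1/2}Q^*X_i$, for which $\|A\|\le1$ and $\tr A=N$, and use Markov's inequality. If $\sigma_i$ are the eigenvalues of the trace class operator $\Sigma$ and $\lambda\ge1/n$, then $N/n\le\sum_i\min(\sigma_i,1/n)\to0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $P$ be regular with score $\ell$. Let $\beta=\gamma\cos t+w\sin t$, where $\gamma$ and $w$ are orthonormal for $\ip\cdot\cdot_C$. Consider the law of $(X,Y)$ defined by
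\begin{equation}\label{eq:sur}
(Y,U)\sim P,\qquad X=UC\gamma+t\,\ell(Y,U)\,Cw+D,
\end{equation}
where $D\sim N(0,C-C\gamma\otimes C\gamma)$ is independent of $(Y,U)$. Its Hellinger distance from $\SI_1(P,\beta)$ is at most $Kt^2$, where $K$ depends only on an upper bound for $\E[\ell^4+(\ell')^2]$.
\end{lemma}

\begin{proof}
Put $U=\ip X\gamma$ and $W=\ip Xw$. Under both laws, $X-UC\gamma-WCw$ has the same distribution and is independent of $(Y,U,W)$. So it suffices to compare these triples. As reference measure take the dominating measure for $Y$ times the standard Gaussian measure on $\R^2$. With $\varphi(y,z)=\sqrt{p(y|z)}$, the two root densities are
\[
f_t=\varphi(y,u\cos t+w\sin t),\qquad\tilde f_t=\varphi(y,u)\exp\big(t\ell w/2-t^2\ell^2/4\big),
\]
where $\ell=\ell(y,u)$ and $w$ now denotes the value of $W$. Since $\varphi'=\varphi\ell/2$, they agree at $t=0$, and so do their first derivatives in $t$. With $(z_t,w_t)=(u\cos t+w\sin t,\,w\cos t-u\sin t)$,
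\[
\partial_t^2f_t=\varphi''(y,z_t)w_t^2-\varphi'(y,z_t)z_t,\qquad
\partial_t^2\tilde f_t=\tilde f_t\,\ell^2\big\{(w-t\ell)^2/4-1/2\big\}.
\]
By rotation invariance, the $L^2$ norm of the first expression does not depend on $t$. It is bounded in terms of $\E[\ell^4+(\ell')^2]$, because $\varphi''=\varphi(\ell^2/4+\ell'/2)$. The squared norm of the second expression is $3\E\ell^4/16$. Taylor's formula and Minkowski's inequality give the claim.
\end{proof}

\begin{lemma}\label{lem:hell}
Let $P$ be any link with $\I<\infty$. If $\|\beta\|_C=\|\tilde\beta\|_C=1$ and $\ip\beta{\tilde\beta}_C=\cos t$ with $t\in(0,\pi]$, then the Hellinger distance between $\SI_1(P,\beta)$ and $\SI_1(P,\tilde\beta)$ is at most $2t\sqrt\I$.
\end{lemma}

\begin{proof}
Let $(Y,Z)\sim P$, and let $W\sim N(0,1)$ be independent of it. Let $\nu_u$ be the law of
\[
(Y,\ Z\cos u-W\sin u,\ Z\sin u+W\cos u).
\]
By \eqref{eq:dec}, it suffices to compare $\nu_0$ and $\nu_t$. For $f\in C_c^\infty(\R^3)$, let $f_u(y,z,w)$ be $f$ composed with this rotation. Then $\partial_uf_u=z\partial_wf_u-w\partial_zf_u$. Stein's identity in $W$, followed by \eqref{eq:cs} conditionally on $W$ and the Cauchy--Schwarz inequality, gives
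\[
\Big|\frac d{du}\nu_u(f)\Big|=\big|\E[W(Zf_u-\partial_zf_u)]\big|\le\sqrt{\I\,\nu_u(f^2)} .
\]
Put $\bar\nu=t^{-1}\int_0^t\nu_u\,du$. Integrating and using Jensen's inequality, we get $|\nu_u(f)-\bar\nu(f)|\le t\sqrt{\I\,\bar\nu(f^2)}$ for all $u\in[0,t]$. By the Riesz representation theorem, $\nu_u=(1+h_u)\bar\nu$ with $\|h_u\|_{L^2(\bar\nu)}\le t\sqrt\I$. Since $|\sqrt{1+h}-1|\le|h|$, both $\nu_0$ and $\nu_t$ lie within Hellinger distance $t\sqrt\I$ of $\bar\nu$.
\end{proof}

\end{document}
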